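\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Al}{\mathcal A}
\newcommand{\Rees}{\mathcal R}
\newcommand{\Sym}{\mathcal S}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\newcommand{\bff}{\mathbf f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\hht}{ht}

\begin{document}

\title[The Aluffi algebra of a smooth hypersurface]
{A short route to the Aluffi algebra of a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Aluffi algebra, Rees algebra, module of derivations,
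Gorenstein, Bourbaki ideal}

\begin{abstract}
Ramos and Simis attached an Aluffi algebra to a module and showed that it
is Gorenstein for the module of derivations of a smooth projective
hypersurface. Their argument depends on a theorem of Kustin about generic
alternating matrices. We give a short proof whose only input beyond general
commutative algebra is that the Pl\"ucker ring of a Grassmannian of lines
is a Gorenstein domain. The defining ideal of the Aluffi algebra and the
gradient ideal come from two elements of the same rank two module, and
Krull's principal ideal theorem carries the Gorenstein property from the
second ideal to the first. We also show, by an infinitesimal lifting, that
any smooth ambient ring computes the Aluffi algebra of a module.
\end{abstract}

\maketitle

\section*{Introduction}

Aluffi's quasi-symmetric algebra of an ideal \cite{Aluffi} is an inverse
limit, taken over the presentations of the base ring as a quotient of an
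ambient ring. Ramos and Simis \cite{RS} carried the construction over to
modules and proved that the limit is attained at any smooth ambient ring
(\cite[Theorem 2.6]{RS}). On this basis they determined the homological
nature of the algebra for the derivations of a smooth projective
hypersurface (\cite[Theorem 3.5]{RS}). The purpose of this note is to give
a simpler proof of the latter theorem, together with the former, on which
it rests. The separate results of \cite{RS} on normal modules are not
considered here.

The contents of the sections are as follows.

The first section fixes conventions and states the standard results to be
used.

The second section treats the passage to the limit. The arguments in
\cite{Aluffi} and \cite{RS} compare two smooth ambient rings through their
tensor product. We observe instead that the component of degree $m$ depends
only on the ambient ring modulo the $m$th power of the defining ideal.
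After that, the lifting property of smooth algebras applies directly.

The third section contains the main result, Theorem~\ref{main}. The proof
in \cite{RS} has two substantial parts. One identifies the Rees algebra of
the Koszul syzygies of a regular sequence, extending results of \cite{HTZ}
and \cite{GHKN}, by means of initial ideals and the Jacobian criterion. Here
this is a flat base change. The other specializes a theorem of Kustin
\cite[Theorem 4.8]{Kustin}. Here it is replaced by Lemma~\ref{transfer},
which requires no generic case.

The closest earlier work is Kustin's. The rank two module used below is a
specialization of his, and the idea of viewing the defining ideal as a
Bourbaki ideal of this module is due to him. His main step is to show that
the module is maximal Cohen--Macaulay, which he does through explicit
syzygy computations and the primality and perfection of a chain of Schubert
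ideals. We obtain this from a second Bourbaki ideal of the same module,
whose residue ring is visibly Gorenstein. The link between rank two modules
and ideals of codimension two is the classical construction of Serre
(\cite{Serre}, \cite{Hartshorne}). An alternative approach by Goto, through
Gorenstein ideals of codimension one, is mentioned in \cite{RS}; we have not
seen it.

\section{Preliminaries on Rees algebras and Gorenstein rings}

All rings are Noetherian and $k$ is a field. We identify $R^n$ with the
module of linear forms of $R[\bt]=R[t_1,\ldots,t_n]$. The Rees algebra of a
submodule $\bE\subset R^n$ is
$$\Rees_R(\bE)=R[\bE]=\bigoplus_{m\geq 0}\bE^m\subset R[\bt].$$
If $R$ is reduced or $\bE$ has a rank, this is the symmetric algebra
$\Sym_R(\bE)$ modulo its $R$-torsion, as in \cite{RS}. For other ambient
rings one needs the subalgebra $R[\bE]$ in order to have the transition maps
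of the inverse system, because a ring map need not preserve torsion. For
ideals it is also the version used in \cite{Aluffi}.

We use the following facts.

\begin{enumerate}
\item[(F1)] Let $I$ be a proper ideal of a Gorenstein local ring $S$. Then
$I$ has height $g$ and $S/I$ is Cohen--Macaulay if and only if
$\Ext^i_S(S/I,S)=0$ for all $i\neq g$. In this case $S/I$ is Gorenstein if
and only if $\Ext^g_S(S/I,S)$ is cyclic, and this module is then isomorphic
to $S/I$ (\cite[3.3.7, 3.3.11, 3.5.11]{BH}).

\item[(F2)] If $r$ forms of positive degree lower the dimension of a
positively graded Gorenstein $k$-algebra by $r$, then they are a regular
sequence and the quotient is Gorenstein. A polynomial ring over $k$ is a
finite free module over the subalgebra generated by a homogeneous system of
parameters (\cite[Chapters 2 and 3]{BH}).

\item[(F3)] For $m\geq 2$ the Pl\"ucker ring
$$G_m=\frac{k[\,p_{ij}\mid 1\leq i<j\leq m\,]}
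{(p_{ij}p_{rs}-p_{ir}p_{js}+p_{is}p_{jr}\mid i<j<r<s)}$$
is a Gorenstein domain of dimension $2m-3$
(\cite[Theorems 12 and 17]{KL}; for $m\leq 3$ it is a polynomial ring).

\item[(F4)] If a finitely generated $A$-module $E$ has rank $r$, then
$\dim\Rees_A(E)=\dim A+r$ (\cite[Proposition 2.2]{SUV}).
\end{enumerate}

\section{Independence of the ambient ring}

Let $A$ be a finitely generated $k$-algebra and let $E\subset A^n$ be a
submodule. (Starting from an abstract module, one takes its quotient by
torsion, with a fixed embedding.) An \emph{ambient ring} is a finitely
generated $k$-algebra $R$ with a $k$-algebra surjection
$R\twoheadrightarrow A$. Let $J$ be the kernel, put $\bF=R^n$, and let
$\bE\subset\bF$ be the inverse image of $E$.

Since $E=\bE/J\bF$, one has $\Sym_A(E)=\Sym_R(\bE)/(J,J\bF)$, with $J$ in
degree $0$ and $J\bF$ in degree $1$. The embedded Aluffi algebra is
therefore
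\begin{equation}\label{embedded}
\Al_{R\twoheadrightarrow A}(E):=\Sym_A(E)\otimes_{\Sym_R(\bE)}\Rees_R(\bE)
=\Rees_R(\bE)/(J,J\bF).
\end{equation}
Its component of degree $0$ is $A$, and that of degree $m\geq1$ is
$\bE^m/J\bF\bE^{m-1}$. Write it as $\Sym_A(E)/K_R$.

Let $R\to R'$ be any $k$-algebra map of ambient rings commuting with the
maps to $A$. The induced map $R[\bt]\to R'[\bt]$ sends $J$ into $J'$ and
$\bE$ into $\bE'$. It thus gives a map of embedded Aluffi algebras which is
the identity on $A$ and on $E$. In other words,
\begin{equation}\label{functorial}
K_R\subset K_{R'}.
\end{equation}
The \emph{Aluffi algebra} $\Al_A(E)$ is the inverse limit of the algebras
\eqref{embedded} along the surjective maps $R\to R'$ of this kind.

\begin{Theorem}\label{ambient}
If the ambient ring $R$ is smooth over $k$, then the structural map
$\Al_A(E)\to\Al_{R\twoheadrightarrow A}(E)$ is an isomorphism.
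\end{Theorem}

\begin{proof}
We first show that $K_R\subset K_{R'}$ for every ambient ring $R'$. Fix
$m\geq 1$ and put $\bar R=R'/J'^{\,m}$, which is again an ambient ring. In
degree $m$ the kernel of $R'[\bt]\to\bar R[\bt]$ is
$$J'^{\,m}\,\bF'^{\,m}=(J'\bF')^m\subset J'\bF'\,\bE'^{\,m-1}.$$
Hence $R'$ and $\bar R$ give the same component of degree $m$ in
\eqref{embedded}, that is, $[K_{R'}]_m=[K_{\bar R}]_m$. As $R$ is smooth
and $\bar R\to A$ has nilpotent kernel, the map $R\to A$ lifts to a
$k$-algebra map $R\to\bar R$. By \eqref{functorial},
$[K_R]_m\subset[K_{\bar R}]_m=[K_{R'}]_m$, as required. In particular, all
smooth ambient rings give the same ideal.

The structural map is onto, since the surjection from $\Sym_A(E)$ factors
through it. Suppose that $(a_{R'})$ is an element of the limit with $a_R=0$.
Given $R'$, choose a polynomial ring $P$ and a map $P\to R\times_A R'$ which
is onto each factor. Then $K_P=K_R$, so $a_P=0$, and so $a_{R'}=0$.
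\end{proof}

\section{The Aluffi algebra of the module of derivations}

\subsection{Two ideals attached to a module of rank two}

Say that an ideal $I\subset S$ is \emph{Gorenstein of height two} if $S/I$
is Gorenstein and every minimal prime of $I$ has height two.

\begin{Lemma}\label{transfer}
Let $S$ be a Gorenstein domain with field of fractions $L$. Let
$M\subset L^2$ be a finitely generated $S$-submodule such that
$[a,b]:=\det(a,b)$ lies in $S$ for all $a,b\in M$, and assume that the ideal
$\fc$ generated by these determinants has height at least four. For $w\in M$
put $I_w=\{[w,a]\mid a\in M\}$.

Let $u,v\in M$. If $I_u$ is Gorenstein of height two and $I_v$ is a proper
ideal of height at least two, then $I_v$ is Gorenstein of height two.
\end{Lemma}

\begin{proof}
For $w\in\{u,v\}$ the sequence
$$0\longrightarrow S\xrightarrow{\ w\ }M\xrightarrow{\ [w,-]\ }I_w
\longrightarrow 0$$
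is exact. Indeed, if $[w,a]=0$ then $a=\lambda w$ with $\lambda\in L$, and
$\lambda I_w=I_a\subset S$. Since $I_w$ contains a regular sequence of
length two, this forces $\lambda\in S$. Dualizing into $S$ gives an exact
sequence
\begin{equation}\label{ext1}
S\longrightarrow\Ext^2_S(S/I_w,S)\longrightarrow\Ext^1_S(M,S)
\longrightarrow 0
\end{equation}
and isomorphisms
\begin{equation}\label{exti}
\Ext^i_S(M,S)\simeq\Ext^{i+1}_S(S/I_w,S)\qquad(i\geq 2).
\end{equation}

\smallskip
{\sc Claim.} $\Ext^i_S(M,S)=0$ for all $i\geq1$.
\smallskip

Take $w=u$. For $i\geq2$ the claim follows from \eqref{exti} and (F1).
Suppose that $\Ext^1_S(M,S)\neq0$ and let $\fp$ be a minimal prime of its
support. If some $[a,b]$ were outside $\fp$, then $a,b$ would be a basis of
$M_\fp$ by Cramer's rule, and $\Ext^1_S(M,S)_\fp$ would vanish. Thus
$\fp\supset\fc\supset I_u$, and the local ring $D=(S/I_u)_\fp$ has dimension
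$\hht\fp-2\geq2$. By (F1) and \eqref{ext1},
$$\Ext^1_S(M,S)_\fp\simeq D/\xi D$$
for a single element $\xi\in D$. The left side is nonzero and of finite
length, so Krull's principal ideal theorem gives $\dim D\leq1$. This
contradiction proves the claim.

Now take $w=v$. By the claim, \eqref{ext1} and \eqref{exti}, the module
$\Ext^i_S(S/I_v,S)$ is cyclic for $i=2$ and zero for $i\geq3$. It is zero
for $i\leq1$ because $I_v$ has grade at least two. Apply (F1) at each prime
containing $I_v$.
\end{proof}

\subsection{Smooth projective hypersurfaces}

From now on $R=k[\bx]=k[x_1,\ldots,x_n]$, with $n\geq2$. We begin with the
Rees algebra of the Koszul syzygies (cf.\ \cite[Theorem 3.2]{RS}).

\begin{Proposition}\label{koszul}
Let $\bff=f_1,\ldots,f_n$ be a regular sequence of forms of the same degree
$e\geq1$ in $R$. Put $y_{ij}=f_it_j-f_jt_i$ and
$B=R[\,y_{ij}\mid 1\leq i<j\leq n\,]\subset R[\bt]$. Then:
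\begin{enumerate}
\item[{\rm (a)}] $B\simeq G_{n+1}[\bx]/(p_{i,n+1}-f_i\mid 1\leq i\leq n)$,
and $B$ is a Gorenstein domain of dimension $2n-1$.
\item[{\rm (b)}] $B/(\bff)\simeq G_n[\bx]/(\bff)$, and this ring is
Gorenstein.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let $P=k[z_1,\ldots,z_n]$ be a polynomial ring. The $2$-minors of
\begin{equation}\label{generic}
\begin{pmatrix}z_1&\cdots&z_n&0\\ t_1&\cdots&t_n&1\end{pmatrix}
\end{equation}
satisfy the Pl\"ucker relations, so they define a map $G_{n+1}\to P[\bt]$.
Its image contains the $2n-1$ algebraically independent elements
$z_1,\ldots,z_n$ and $z_1t_j-z_jt_1$ $(2\leq j\leq n)$. By (F3) the map is
injective, and we regard $G_{n+1}$ as a $P$-subalgebra of $P[\bt]$.

By (F2), $R$ is a finite free $P$-module via $z_i\mapsto f_i$. Hence
$R\otimes_PG_{n+1}\to R[\bt]$ is injective, and its image is $B$. This gives
the presentation. It also shows that the domain $B$ is a finite free
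$G_{n+1}$-module, so $\dim B=2n-1$. Give the $p_{ij}$ degree $e$. Then the
$n$ forms $p_{i,n+1}-f_i$ lower the dimension of the Gorenstein ring
$G_{n+1}[\bx]$ by $n$, and (F2) applies.

(b) Setting all $p_{i,n+1}$ equal to zero turns $G_{n+1}$ into $G_n$, which
gives the isomorphism. The forms $\bff$ lower the dimension of $G_n[\bx]$ by
$n$, and (F2) applies again.
\end{proof}

For a form $f\in R$ put $A=R/(f)$ and $f_i=\partial f/\partial x_i$.
Writing $t_i$ for $\partial/\partial x_i$, we view $E=\Der_k(A)$ as a
submodule of $A^n$. Its inverse image in $R^n$ is the module of logarithmic
derivations
$$\bE=\{\delta\in\Der_k(R)\mid\delta(f)\in(f)\}.$$

\begin{Theorem}\label{main}
Let $f\in R$ be a form of degree $d\geq2$ defining a smooth projective
hypersurface, and assume that the characteristic of $k$ does not divide $d$.
Let $\bZ$ be the cokernel of the Koszul map
$\bigwedge^3R^n\to\bigwedge^2R^n$ of $f_1,\ldots,f_n$, and let
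$Q=R[\,Y_{ij}\mid 1\leq i<j\leq n\,][T]$ be a polynomial ring. Then:
\begin{enumerate}
\item[{\rm (i)}] $\Rees_R(\bE)$ is a polynomial ring in one variable over
$\Rees_R(\bZ)$.
\item[{\rm (ii)}] $\Rees_R(\bE)$ is a Gorenstein domain, of codimension
$\binom{n-1}{2}$ as a quotient of $Q$.
\item[{\rm (iii)}] $\Al_A(E)$ has codimension $\binom{n-1}{2}+2$ as a
quotient of $Q$, and $\dim\Al_A(E)=\dim\Rees_A(E)$. If $n\geq3$, then
$\Al_A(E)$ is Gorenstein.
\end{enumerate}
\end{Theorem}

\begin{proof}
By smoothness and Euler's formula $\sum x_if_i=d\cdot f$, the ideal $(\bff)$
is $(\bx)$-primary. So $\bff$ is a regular sequence, and $\bZ$ is identified
with its module of syzygies, the submodule of $R^n$ generated by the
$y_{ij}$. Thus $\Rees_R(\bZ)$ is the ring $B$ of Proposition~\ref{koszul}.

\smallskip
(i) Let $\epsilon=\sum x_it_i\in\bE$ be the Euler derivation. If
$\delta(f)=af$, then $\delta-(a/d)\epsilon\in\bZ$. Hence
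$\bE=\bZ+R\epsilon$ and $\Rees_R(\bE)=B[\epsilon]$. Over the field of
fractions of $R$, the module $\bZ$ spans a hyperplane of linear forms which
does not contain $\epsilon$. Therefore $\epsilon$ is transcendental over
$B$.

\smallskip
(ii) By (i) and Proposition~\ref{koszul}(a), the ring
$S:=\Rees_R(\bE)=B[\epsilon]$ is a Gorenstein domain of dimension $2n$. It
is a quotient of $Q$ via $Y_{ij}\mapsto y_{ij}$ and $T\mapsto\epsilon$, of
codimension $n+\binom n2+1-2n=\binom{n-1}{2}$.

\smallskip
(iii) By Theorem~\ref{ambient} and \eqref{embedded},
$$\Al_A(E)=S/I,\qquad I=(f,\,ft_1,\ldots,ft_n)S.$$
By Proposition~\ref{koszul}(b), $S/(\bx)S\simeq G_n[T]$ is a domain of
dimension $2n-2$. So $(\bx)S$ is a prime of height two. It is the radical of
$(\bff)S$, and the same proposition shows that $(\bff)S$ is Gorenstein of
height two.

\smallskip
{\sc Claim.} $I$ has height two.
\smallskip

Euler's formula gives
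\begin{equation}\label{euler}
d\cdot ft_j=f_j\,\epsilon+\sum_i x_iy_{ij}\qquad(1\leq j\leq n),
\end{equation}
so $I\subset(\bx)S$. Suppose that a prime $\fp\supset I$ has height one.
Since $S$ is a polynomial ring over $B$ and $0\neq f\in\fp\cap B$, we have
$\fp=(\fp\cap B)S$. Then $\fp$ contains the coefficient $f_j$ of $\epsilon$
in \eqref{euler} for every $j$. This is impossible, as $(\bff)S$ has height
two, and the claim follows.

Consequently $S/I$ has dimension $2n-2$ and codimension $\binom{n-1}{2}+2$.
The module $E$ is the kernel of the map $A^n\to A$ given by $\bff$, and
$(\bff)A$ contains a nonzerodivisor. So $E$ has rank $n-1$, and
$\dim\Rees_A(E)=2n-2$ by (F4).

Finally, let $n\geq3$. The field of fractions of $S$ contains each
$t_j=(ft_j)/f$. Let $M$ be the $S$-module generated by the columns
$c_1,\ldots,c_{n+1}$ of
$$\begin{pmatrix}f_1&\cdots&f_n&0\\ t_1&\cdots&t_n&1\end{pmatrix}.$$
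The $2$-minors of this matrix are the $y_{ij}$ and the $f_i$. They lie in
$S$, and the ideal $\fc$ they generate has height at least $2n-1\geq5$,
because $S/\fc$ is a quotient of $(R/(\bff))[T]$. Consider the elements
$$u=c_{n+1}=\begin{pmatrix}0\\1\end{pmatrix},\qquad
v=\frac1d\Big(\sum_{i=1}^n x_ic_i-\epsilon\,c_{n+1}\Big)
=\begin{pmatrix}f\\0\end{pmatrix}$$
of $M$. Taking determinants with the columns gives $I_u=(\bff)S$ and
$I_v=I$. By Lemma~\ref{transfer}, $S/I$ is Gorenstein.
\end{proof}

\begin{Remark}
The condition $n\geq3$ is not written in \cite[Theorem 3.5]{RS}. It is
inherited from \cite{Kustin}, where the matrix has size at least four, and
it cannot be dropped. For $n=2$ and $f=x_1x_2$, the module $\bE$ is free on
$U_1=x_1t_1$ and $U_2=x_2t_2$, and
$$\Al_A(E)=k[x_1,x_2,U_1,U_2]/(x_1x_2,\ x_2U_1,\ x_1U_2).$$
The defining ideal has height two and three minimal generators, so this ring
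is not Gorenstein.
\end{Remark}

\begin{Remark}
Lemma~\ref{transfer} also recovers Kustin's theorem in the case of a ground
field: for $m\geq4$, the forms $\sum_iX_ip_{ij}$ $(1\leq j\leq m)$ generate
a Gorenstein ideal of height two in $S=G_m[X_1,\ldots,X_m]$. Here $(p_{ij})$
is extended to an alternating matrix.

Indeed, let $M$ be generated by the columns $c_i$ of \eqref{generic}, with
$n=m-1$, and take $u=c_m$ and $v=\sum X_ic_i$. Then $\hht\fc=2m-3$ and
$S/I_u=G_{m-1}[X_1,\ldots,X_m]$, while $I_v$ is the ideal in question. A
prime containing $I_v$ either contains $\fc$ or avoids some $p_{ij}$. In the
second case, once $p_{ij}$ is inverted, $[v,c_i]$ and $[v,c_j]$ can replace
the variables $X_j$ and $X_i$. In both cases the prime has height at least
two, so the lemma applies.
\end{Remark}

\end{document}
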